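\documentclass{amsart}

\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}[theorem]{Claim}
\newtheorem{conclusion}[theorem]{Conclusion}
\newtheorem{observation}[theorem]{Observation}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{hypothesis}[theorem]{Hypothesis}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\newtheorem{notation}[theorem]{Notation}

\newcommand{\bbL}{{\mathbb L}}
\newcommand{\bbF}{{\mathbb F}}
\newcommand{\bfr}{{\mathbf r}}
\newcommand{\bfK}{{\mathbf K}}
\newcommand{\rest}{{\restriction}}
\newcommand{\otp}{{\rm otp}}
\newcommand{\then}{{\underline{then}}}
\newcommand{\Then}{{\underline{Then}}}
\newcommand{\when}{{\underline{when}}}
\newcommand{\Iff}{{\underline{iff}}}

\newenvironment{PROOF}[2][\proofname.]
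   {\begin{proof}[#1]\renewcommand{\qedsymbol}{$\square_{\rm #2}$}}
   {\end{proof}}

\usepackage[hidelinks]{hyperref}

\begin{document}

\title{Morley's theorem fails for the logic $\bbL^1_\theta$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary: 03C35; Secondary: 03C45, 03C55, 03C75, 03C95}

\keywords{model theory, infinitary logics, compact cardinals,
categoricity, two cardinal problems, ultralimits, special models}


\begin{abstract}
Let $\theta$ be a compact cardinal. Shelah showed that his logic
$\bbL^1_\theta$ shares much of the model theory of first order logic.
In particular, a complete theory with large models has a canonical
model in each strong limit cardinal $\lambda>\theta$ of cofinality
$\aleph_0$. He asked whether categoricity in one such $\lambda$ implies
categoricity in the others.

We prove that it does not, upward or downward. There is a complete
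theory in a finite vocabulary which is categorical in such a $\lambda$
exactly when $\lambda$ is a limit of strong limit cardinals. For
another theory the condition is $\lambda=\beth_\lambda$. If $\theta$ is
not the first compact cardinal, fewer than $\theta$ axioms give the same
spectra. More generally, every two cardinal problem of
$\bbL_{\theta,\theta}$ is coded by the categoricity spectrum of a
complete $\bbL^1_\theta$-theory, and this theory has a stable model.
\end{abstract}

\maketitle
\numberwithin{equation}{section}
\setcounter{section}{-1}

\centerline{Annotated Content}
\bigskip

\noindent
\S0 \quad Introduction, pg.~\pageref{s0}
\smallskip

\noindent
\S(0A) \quad Background and results, pg.~\pageref{s0A}
\smallskip

\noindent
\S(0B) \quad Preliminaries, pg.~\pageref{s0B}
\medskip

\noindent
\S1 \quad Hiding a colouring, pg.~\pageref{s1}
\begin{enumerate}
\item[{}] [We build models whose existence implies that a colouring of a
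prescribed kind exists. When there are enough colours, the model does
not depend on the colouring from which it was built.]
\end{enumerate}
\medskip

\noindent
\S2 \quad Axiomatizing by $\omega$-limit ultrapowers, pg.~\pageref{s2}
\begin{enumerate}
\item[{}] [The class of these models and its complement are both closed
under $\omega$-iterated ultrapowers. We deduce that it is the class of
models of a complete $\bbL^1_\theta$-theory, and we find a stable model
in it.]
\end{enumerate}
\medskip

\noindent
\S3 \quad Categoricity spectra, pg.~\pageref{s3}
\begin{enumerate}
\item[{}] [We compute the spectrum, translate two cardinal problems into
colouring problems, and give the examples.]
\end{enumerate}

\section{Introduction}\label{s0}

\subsection{Background and results}\label{s0A}

By Morley's theorem \cite{Mo65}, a countable first order theory which is
categorical in one uncountable cardinal is categorical in all of them.
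Whether this extends to a wider context has been the standard test of
whether that context has a classification theory.

Fix a compact cardinal $\theta>\aleph_0$. The logic
$\bbL_{\theta,\aleph_0}$ passes the test. Makkai and Shelah \cite{MaSh90}
transferred categoricity from a large successor cardinal. Shelah and
Vasey \cite{ShVa} proved that a sentence of this logic which is
categorical in one cardinal $\ge\beth_{(2^\theta)^+}$ is categorical in
all such cardinals. A recent preprint \cite{Op26} proves eventual
categoricity transfer for all abstract elementary classes in ZFC.

Much less is known once infinite strings of quantifiers are allowed; see
\cite[\S6]{BGLRV} for the framework of $\mu$-abstract elementary classes.
If $\mathbf V=\mathbf L$, the categoricity spectra of
$\bbL_{\aleph_1,\aleph_1}$ at cardinals of cofinality $\aleph_0$ can code
second order statements; see \cite[\S0]{Sh:1019}. Those examples use the
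definability of well ordering, and the fact that a sentence may have
models in only some cardinals of cofinality $\aleph_0$. In
\cite{Sh:1019} Shelah proposes to develop classification theory at a
compact cardinal, with theories of cardinality $\le\theta$ in the role of
countable theories.

Both of these features disappear in the logic $\bbL^1_\theta$ of
\cite{Sh:797}, which lies between $\bbL_{\theta,\aleph_0}$ and
$\bbL_{\theta,\theta}$. It does not define well ordering, and it has
interpolation and a Lindstr\"om theorem; see also \cite{VaVe}. In
\cite{Sh:1101} Shelah adds a theorem on isomorphic ultralimits and a
theory of special models. Let
\[
\Lambda=\{\lambda>\theta:\lambda\text{ is strong limit of cofinality }
\aleph_0\}.
\]
By \cite[2.5]{Sh:1101}, a complete $\bbL^1_\theta$-theory with large
models, in a vocabulary of cardinality $\le\theta$, has exactly one
special model in each $\lambda\in\Lambda$. So $\Lambda$ is the natural
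range for a Morley theorem, and \cite[Question 0.2]{Sh:1101} asks:
\begin{enumerate}
\item[$\boxdot$] Let $T\subseteq\bbL^1_\theta$ have cardinality $<\theta$.
When is $T$ categorical in a given $\lambda\in\Lambda$? Does it follow
that $T$ is categorical in the other members of $\Lambda$?
\end{enumerate}

We show that the transfer fails. We also show that the first question is
at least as hard as the general two cardinal problem for
$\bbL_{\theta,\theta}$.

\begin{definition}\label{a1}
Let $\varphi\in\bbL_{\theta,\theta}$ be a sentence whose vocabulary
includes a unary predicate $P$. Let $C_\varphi$ be the class of
$\lambda\in\Lambda$ such that for every $\nu<\lambda$ there is
$\chi<\lambda$ for which
\[
N\models\varphi\ \wedge\ |P^N|\le\nu\quad\Rightarrow\quad\|N\|<\chi .
\]
\end{definition}

\begin{theorem}\label{a2}
Let $\varphi$ be as in \ref{a1}.

\noindent
1) There is a complete theory $T\subseteq\bbL^1_\theta$ in a finite
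vocabulary such that, for every $\lambda\in\Lambda$,
\[
T\text{ is categorical in }\lambda\quad\Longleftrightarrow\quad
\lambda\in C_\varphi .
\]
Moreover, $T$ has a model of cardinality $\ge\theta$ whose
$\bbL_{\theta,\theta}$-theory does not have the order property.

\noindent
2) If $\varphi\in\bbL_{\theta',\theta'}$ for some compact
$\theta'<\theta$, \then\ the same equivalence holds for some theory
$T\subseteq\bbL^1_\theta$ of cardinality $<\theta$ (not required to be
complete).
\end{theorem}

\begin{conclusion}\label{a3}
For each of the following conditions there is a complete
$\bbL^1_\theta$-theory in a finite vocabulary which is categorical in
$\lambda\in\Lambda$ \Iff\ the condition holds:
\begin{enumerate}
\item[$(a)$] $\lambda$ is a limit of strong limit cardinals;
\item[$(b)$] $\lambda=\beth_\lambda$;
\item[$(c)$] for every $\nu<\lambda$ there is $\chi<\lambda$ such that
$\chi\to(\omega)^{<\omega}_\nu$.
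\end{enumerate}
If $\theta$ is not the first compact cardinal, each condition is also
obtained from a theory of cardinality $<\theta$.
\end{conclusion}

The theory for (a) is categorical in $\beth_{\theta+\omega\cdot\omega}$,
but neither in $\beth_{\theta+\omega}$ nor in
$\beth_{\theta+\omega\cdot\omega+\omega}$. Both its spectrum and the
complement of its spectrum in $\Lambda$ are proper classes, so there is
no eventual version of the transfer either. Under a suitable hypothesis
the theory for (c) is categorical in exactly one member of $\Lambda$; see
\ref{d4}. Since $\bbL^1_\theta$ is included in $\bbL_{\theta,\theta}$, the
transfer fails for the latter too, which answers the last part of
Shelah's question; see also \ref{d5}.

The difficulty in the proof is the following. To obtain (a), we want a
theory which implies $\|M\|\le\beth_\omega(|P^M|)$. Such a bound is
witnessed by a colouring. If the colouring is part of the model, there
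will be many models. So we put into the model only its restrictions to
small sets, all of them at once, together with a system of affine spaces
over $\bbF_2$ mapping to formal sums of these restrictions. Any coherent
choice of points in the affine spaces yields a colouring. Translating the
choice replaces this colouring by any other. Thus the model shows that a
colouring exists, but does not show which one.

Affine spaces over $\bbF_2$ with no named origin were used to control
categoricity by Hart and Shelah \cite{HaSh90}. There they produce many
models, whereas here they remove the differences between models. The
observation \ref{b1}(2) on inverse limits is essentially due to Higman
and Stone \cite{HiSt54}. Presenting a model as the union of an
$\omega$-chain goes back to Karp's chain models, which D\v zamonja and
V\"a\"an\"anen \cite{DzVa21} connected with $\bbL^1_\theta$.

One case of $\boxdot$ is not settled here, and we do not prove a converse
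of \ref{a2}.

\begin{question}\label{a4}
1) Let $\theta$ be the first compact cardinal. Can the transfer fail for
a theory of cardinality $<\theta$? (By \ref{a3} it fails for complete
theories in a finite vocabulary, which have cardinality $\theta$.)

\noindent
2) Is the categoricity spectrum in $\Lambda$ of every
$\bbL^1_\theta$-theory of cardinality $<\theta$ of the form $C_\varphi$?
\end{question}

\subsection{Preliminaries}\label{s0B}

\begin{hypothesis}\label{a5}
We work in ZFC, and $\theta$ is an uncountable compact (that is, strongly
compact) cardinal. In particular $\theta$ is inaccessible.
\end{hypothesis}

\begin{notation}\label{a6}
1) $[A]^{\le\sigma}$ is the set of subsets of $A$ of cardinality
$\le\sigma$, and ${}^\sigma\! A$ is the set of functions from $\sigma$ to
$A$. The letter $\ell$ ranges over $\{1,2\}$.

\noindent
2) All symbols have finitely many places, except for the Skolem functions
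in the proof of \ref{d2}.

\noindent
3) A theory is categorical in $\lambda$ \when\ it has exactly one model of
cardinality $\lambda$ up to isomorphism.
\end{notation}

\begin{definition}\label{a7}
Let $\bar U=\langle U_k:k<\omega\rangle$, where $U_k$ is a
$\theta$-complete ultrafilter on $I_k$. For a model $M$ let $M_0=M$ and
$M_{k+1}=M_k^{I_k}/U_k$, identifying $M_k$ with its canonical image. Let
$M^{\bar U}=\bigcup_kM_k$.
\end{definition}

By the \L o\'s theorem, $M\prec_{\bbL_{\theta,\theta}}M_k$ for every $k$.
Hence $M$ is a first order elementary submodel of $M^{\bar U}$.

We do not need the definition of $\bbL^1_\theta$. We use that it
increases with $\theta$ and that each of its sentences is equivalent to a
sentence of $\bbL_{\theta,\theta}$, see \cite{Sh:797}. So in a finite
vocabulary it has at most $\theta$ sentences up to equivalence. We also
use the following theorem of Shelah \cite[1.5, (a)$\Leftrightarrow$(c)]{Sh:1101}.

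\begin{theorem}\label{a8}
Two models $M,N$ of the same vocabulary satisfy the same sentences of
$\bbL^1_\theta$ \Iff\ $M^{\bar U}\cong N^{\bar U}$ for some $\bar U$ as in
\ref{a7}.
\end{theorem}

\begin{fact}\label{a9}
For every $\chi\ge\theta$ there is a $\theta$-complete ultrafilter $U$ on
a set $I$ with $|I|\le2^\chi$ such that $|\theta^I/U|\ge\chi$.
\end{fact}

Indeed, take a fine $\theta$-complete ultrafilter on $I=[\chi]^{<\theta}$.
The functions $u\mapsto\otp(u\cap\alpha)$, for $\alpha<\chi$, are pairwise
distinct modulo it.

\begin{definition}\label{a10}
1) An inverse system $Y$ over a directed partial order $D$ consists of
sets $Y_s$ for $s\in D$ and restriction maps $y\mapsto y\rest s$ from
$Y_t$ to $Y_s$ for $s\le t$. These maps compose, and for $s=t$ the map is
the identity.

\noindent
2) For $D'\subseteq D$, a thread of $Y$ over $D'$ is a sequence
$\langle y_s:s\in D'\rangle$ such that $y_s\in Y_s$, and $y_t\rest s=y_s$
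for $s\le t$ in $D'$.

\noindent
3) $\bbF_2[Y_s]$ is the vector space over $\bbF_2$ with basis $Y_s$. Its
elements are the finite subsets of $Y_s$, and we identify $y$ with
$\{y\}$. Extending the restriction maps linearly gives an inverse system
$\bbF_2[Y]$.
\end{definition}

\section{Hiding a colouring}\label{s1}

We start with a claim on inverse systems. Part (2) is used in this
section and part (1) in the next.

\begin{claim}\label{b1}
Assume that every countable subset of the partial order $D$ has an upper
bound, and that $Y'$ is an inverse system over $D$.

\noindent
1) Let $Y_s\subseteq Y'_s$, for $s\in D$, be closed under the restriction
maps. Assume that $g_s\in\bbF_2[Y'_s]$ and
\[
s\le t\quad\Rightarrow\quad g_t\rest s+g_s\in\bbF_2[Y_s].
\]
\Then\ there are finitely many threads $y^0,\dots,y^{k-1}$ of $Y'$ over $D$
such that $g_s+\sum_{i<k}y^i_s\in\bbF_2[Y_s]$ for every $s\in D$.

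\noindent
2) Every thread of $\bbF_2[Y']$ over $D$ is a sum of finitely many threads
of $Y'$.
\end{claim}

\begin{PROOF}{\ref{b1}}
1) Let $u_s=g_s\setminus Y_s$. Since $Y$ is closed under restriction,
\begin{enumerate}
\item[$(*)$] if $s\le t$ then $u_t\rest s+u_s\in\bbF_2[Y_s]$.
\end{enumerate}
As $u_s$ is disjoint from $Y_s$, every member of $u_s$ is therefore the
restriction of some member of $u_t$. In particular $|u_s|\le|u_t|$. The
numbers $|u_s|$ are bounded, since otherwise $u_t$ would be infinite for
an upper bound $t$ of a suitable countable set. Let $k$ be their maximum,
attained at $s_*$.

If $s_*\le s\le t$ then $|u_s|=|u_t|=k$, so restriction is a bijection from
$u_t$ onto $u_s$. List $u_{s_*}$ as $y^0_{s_*},\dots,y^{k-1}_{s_*}$. For
$t\ge s_*$ let $y^i_t$ be the member of $u_t$ which restricts to
$y^i_{s_*}$. For an arbitrary $s$ let $y^i_s=y^i_t\rest s$, where
$t\ge s,s_*$. As $D$ is directed, this does not depend on $t$, and each
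$y^i$ is a thread. For such $t$ we have $\sum_{i<k}y^i_s=u_t\rest s$. By
$(*)$ this differs from $u_s$, hence from $g_s$, by a member of
$\bbF_2[Y_s]$.

\noindent
2) Apply part (1) with $Y_s=\emptyset$.
\end{PROOF}

Next we describe the colourings which we are going to hide.

\begin{definition}\label{b2}
Let $\sigma,\rho<\theta$ be infinite cardinals.

\noindent
1) A pattern on a set $s$ of cardinality $\le\sigma$ is a pair $(f,E)$,
where $f:{}^\sigma\! s\to\rho$ and $E$ is an equivalence relation on
${}^\sigma\! s$. A pattern can be restricted to a subset and transported
along a bijection. If $s\subseteq t$ and $|t|\le\sigma$, its free extension
to $t$ gives every new tuple the value $0$ and an equivalence class of its
own.

\noindent
2) A rule (for $\sigma,\rho$) is a class $\bfr$ of patterns which contains
the pattern on $\emptyset$ and is closed under restriction, transport and
free extension.

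\noindent
3) An $\bfr$-colouring of a set $A$ by a set $P$ is a pair $c=(c',c'')$,
with $c':{}^\sigma\! A\to\rho$ and $c'':{}^\sigma\! A\to P$, such that for
every $s\in[A]^{\le\sigma}$ the pattern
\[
\bigl(c'\rest{}^\sigma\! s,\ \{(\bar a,\bar b)\in{}^\sigma\! s\times
{}^\sigma\! s:c''(\bar a)=c''(\bar b)\}\bigr)
\]
belongs to $\bfr$. The values of $c''$ are called the colours of $c$.

\noindent
4) $C_\bfr$ is the class of $\lambda\in\Lambda$ such that for every
$\nu<\lambda$ there is $\chi<\lambda$ which has no $\bfr$-colouring by
$\nu$.
\end{definition}

Note that if $c'$ is constantly $0$ and $c''$ is one-to-one, then $c$ is
an $\bfr$-colouring, whatever $\bfr$ is. We call such a colouring free.

\begin{hypothesis}\label{b3}
Until the end of \ref{d1} we fix a rule $\bfr$ for $\sigma,\rho$, and we
let $\kappa=(2^\sigma+\rho)^+<\theta$.
\end{hypothesis}

\begin{definition}\label{b4}
1) For a set $B$ of atoms, $H(B)$ is the smallest set which includes $B$
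and contains each of its own subsets of cardinality $<\kappa$. (Atoms are
coded in ZFC in any of the usual ways.)

\noindent
2) A frame $\bar A$ consists of an increasing sequence
$\langle A_n:n<\omega\rangle$ of sets of atoms and a partition of
$A=\bigcup_nA_n$ into two sets $P_1,P_2$ of cardinality $\ge\theta$. Its
base is $H=H_{\bar A}=\bigcup_nH(A_n)$.

\noindent
3) Let $D_n=[A_n]^{\le\sigma}$ and $D=\bigcup_nD_n$, ordered by inclusion.
For $s\in D$ let $X_s$ be the set of pairs $(c_1,c_2)\in H$ such that
$c_\ell$ is an $\bfr$-colouring of $s$ by $P_\ell$. With the obvious
restrictions, $X$ is an inverse system over $D$.

\noindent
4) Let $V=\bbF_2[X]$ and $G=\bbF_2[X\times X]$. Let $\partial:G_s\to V_s$
be the linear map with $\partial(x,y)=x+y$.

\noindent
5) The frame is $\lambda$-balanced \when\ $|P_1|=|P_2|=\lambda$ and
$|A_n|<\lambda$ for every $n$.
\end{definition}

By the choice of $\kappa$, a pair of colourings of $s\in D$ belongs to $H$
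exactly when all its colours lie in one $A_m$. The sets $D,X_s,V_s,G_s$
are included in $H$. Each $D_n$ satisfies the assumption of \ref{b1}.

\begin{observation}\label{b5}
1) The threads of $X$ over $D_n$ correspond, by restriction, to the pairs
$(c_1,c_2)$ such that $c_\ell$ is an $\bfr$-colouring of $A_n$ by $P_\ell$
and all the colours lie in one $A_m$.

\noindent
2) If $\lambda\in\Lambda$ and the frame is $\lambda$-balanced, \then\ $X$
has a thread over $D_0$, and every thread of $X$ over $D_n$ extends to a
thread over $D_{n+1}$.
\end{observation}

\begin{PROOF}{\ref{b5}}
1) The union of a thread is a pair of $\bfr$-colourings of $A_n$. Suppose
that for every $m$ some tuple gets a colour outside $A_m$. These countably
many tuples come from a single $s\in D_n$, and then the member of the
thread at $s$ is not in $H$. The other direction is clear.

\noindent
2) Given a thread over $D_n$, let its colours lie in $A_m$. As $\lambda$
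is strong limit, for some $k$ both sets $P_\ell\cap A_k\setminus A_m$ have
cardinality $\ge|A_{n+1}|^\sigma$. Extend $c_\ell$ by giving the new tuples
the value $0$ and pairwise distinct colours from this set. On each
$s\in D_{n+1}$ we get the free extension of the pattern on $s\cap A_n$, so
the result is an $\bfr$-colouring. For $D_0$ use free colourings.
\end{PROOF}

\begin{definition}\label{b6}
1) A cover of the frame $\bar A$ is an inverse system $W$ over $D$ with the
following additional structure:
\begin{enumerate}
\item[$(a)$] $W_s\ne\emptyset$, and $G_s$ acts on it freely and
transitively; we write the action as $w+g$;
\item[$(b)$] there are maps $b:W_s\to V_s$ with $b(w+g)=b(w)+\partial g$;
\item[$(c)$] $(w+g)\rest s=w\rest s+g\rest s$ and
$b(w\rest s)=b(w)\rest s$, whenever $s\subseteq t$, $w\in W_t$ and
$g\in G_t$;
\item[$(d)$] every $b(w)$ has an odd number of elements.
\end{enumerate}
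We take the sets $W_s$ disjoint from each other and from $H$.

\noindent
2) The cover is split \when\ it has a thread over $D_n$ for every $n$.

\noindent
3) The model $M(\bar A,W)$ has universe $H\cup\bigcup_{s\in D}W_s$. Its
relations are $\in$ on $H$, the sets $P_1$, $P_2$ and $Q=\bigcup_sW_s$, and
the four relations
\[
w\in W_s,\qquad w'=w+g,\qquad w'=w\rest s,\qquad v=b(w).
\]

\noindent
4) $\bfK=\bfK_\bfr$ is the class of models isomorphic to $M(\bar A,W)$ for
some frame $\bar A$ and some split cover $W$ of it.
\end{definition}

So the vocabulary is finite. Neither the sets $A_n$ nor the threads are
named in the model.

\begin{claim}\label{b7}
A frame has a split cover \Iff\ $X$ has a thread over $D_n$ for every $n$.
\end{claim}

\begin{PROOF}{\ref{b7}}
Let $w$ be a thread of a cover over $D_n$. Then
$\langle b(w_s):s\in D_n\rangle$ is a thread of $V$. By \ref{b1}(2) it is a
sum of threads of $X$, and by \ref{b6}(1)(d) the sum is not empty.

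Conversely, let $x^n$ be a thread of $X$ over $D_n$ for each $n$; we do not
assume that they extend each other. For $s\in D$ let $n(s)$ be the first
$n$ with $s\subseteq A_n$. For $n\ge n(s)$ let
\[
e_{s,n}=\sum_{n(s)\le m<n}(x^m_s,x^{m+1}_s)\in G_s .
\]
Then
\begin{enumerate}
\item[$(*)_1$] $\partial e_{s,n}=x^{n(s)}_s+x^n_s$;
\item[$(*)_2$] $e_{s,n}=e_{s,n(t)}+e_{t,n}\rest s$ whenever
$s\subseteq t\in D_n$.
\end{enumerate}
Let $W_s$ be a copy of $\{s\}\times G_s$, with $G_s$ acting by translation,
and put
\[
(t,g)\rest s=(s,\ g\rest s+e_{s,n(t)}),\qquad
b(s,g)=x^{n(s)}_s+\partial g .
\]
The restriction maps compose by $(*)_2$, and they commute with $b$ by
$(*)_1$. The other clauses of \ref{b6}(1) are immediate, as $\partial g$
always has an even number of elements. By $(*)_2$ again,
$\langle(s,e_{s,n}):s\in D_n\rangle$ is a thread.
\end{PROOF}

\begin{observation}\label{b8}
For $\lambda\in\Lambda$, the model $M(\bar A,W)$ has cardinality $\lambda$
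\Iff\ $|A|=\lambda$ and $|A_n|<\lambda$ for every $n$.
\end{observation}

\begin{PROOF}{\ref{b8}}
The model has the same cardinality as $H$. For every set $B$ of atoms,
$|B|^{\aleph_0}\le|H(B)|\le2^{|B|+\kappa}$. Now use that $\lambda$ is strong
limit and that $\lambda^{\aleph_0}>\lambda$.
\end{PROOF}

By \ref{b7}, a model in $\bfK$ shows that colourings exist. We now prove
that it shows nothing more about them, provided that both sets of colours
are large.

\begin{theorem}\label{b9}
Assume that $M,M'\in\bfK$ have cardinality $\lambda\in\Lambda$, and that
$P_1$ and $P_2$ have cardinality $\lambda$ in both. \Then\ $M\cong M'$.
\end{theorem}

\begin{PROOF}{\ref{b9}}
Let $M=M(\bar A,W)$ and $M'=M(\bar A',W')$, with $W,W'$ split. By \ref{b8}
both frames are $\lambda$-balanced.
\begin{enumerate}
\item[$(*)_1$] Without loss of generality $\bar A=\bar A'$.
\end{enumerate}
[Why? Call a set of atoms bounded if it is included in one member of its
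chain. By going back and forth $\omega$ times, we find a bijection
$A\to A'$ which maps $P_\ell$ onto $P'_\ell$ and preserves boundedness in
both directions. Each step is possible because bounded sets have
cardinality $<\lambda$, while $P_\ell$ and $P'_\ell$ have bounded subsets of
every cardinality $<\lambda$. The bijection induces an isomorphism of the
bases which respects $D,X,V,G$. Each $D_n$ is mapped into some $D'_m$, so
$W'$ pulls back to a split cover of $\bar A$.]

By \ref{b5}(2) we can fix a thread $x$ of $X$ over the whole of $D$. Call a
thread $w$ of $W$ good if $b(w_s)=x_s$ for every $s$ in its domain.
\begin{enumerate}
\item[$(*)_2$] For every $n$ there is a good thread over $D_n$.
\end{enumerate}
[Why? Let $v$ be any thread of $W$ over $D_n$. By \ref{b1}(2) there are
threads $y^0,\dots,y^{k-1}$ of $X$ over $D_n$ with
$b(v_s)=\sum_{i<k}y^i_s$. By \ref{b6}(1)(d), $k$ is odd. Let
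$w_s=v_s+\sum_{i<k}(y^i_s,x_s)$. Then $w$ is a thread and
$b(w_s)=k\cdot x_s=x_s$.]
\begin{enumerate}
\item[$(*)_3$] Every good thread $w$ over $D_n$ extends to a good thread
over $D_{n+1}$.
\end{enumerate}
[Why? Let $v$ be a good thread over $D_{n+1}$. For $s\in D_n$ let
$g_s\in G_s$ satisfy $w_s=v_s+g_s$. Then $g$ is a thread of $G$ over $D_n$,
and $\partial g_s=0$. By \ref{b1}(2),
\[
g_s=\sum_{i<k}(y^i_s,z^i_s)\qquad(s\in D_n)
\]
for some threads $y^i,z^i$ of $X$ over $D_n$. As $D_n$ is directed, there is
one $s$ at which any two distinct threads among these differ. Since
$\partial g_s=0$, each thread occurs an even number of times in the list
$y^0,z^0,\dots,y^{k-1},z^{k-1}$. Using \ref{b5}(2), choose for each thread
$y$ in the list one extension $\hat y$ over $D_{n+1}$. Let
\[
\hat w_s=v_s+\sum_{i<k}(\hat y^i_s,\hat z^i_s)\qquad(s\in D_{n+1}).
\]
This is a thread extending $w$. The terms of
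$\sum_{i<k}(\hat y^i_s+\hat z^i_s)$ cancel in pairs, so it is good.]

By $(*)_2$ and $(*)_3$, $W$ has a good thread $w$ over $D$. Similarly $W'$
has a good thread $w'$ over $D$. Consider the map which is the identity on
$H$ and sends $w_s+g$ to $w'_s+g$, for $s\in D$ and $g\in G_s$. It is a
bijection, and it commutes with the action, with the restrictions and with
$b$. So it is an isomorphism from $M$ onto $M'$.
\end{PROOF}

\section{Axiomatizing by $\omega$-limit ultrapowers}\label{s2}

The definition of $\bfK$ asserts the existence of a chain and of threads,
so it is a second order definition. We use \ref{a8} to show that $\bfK$ is
nevertheless axiomatizable in $\bbL^1_\theta$. Below, $\bar U$ and $M_k$ are
as in \ref{a7}.

\begin{claim}\label{c1}
If $M\in\bfK$ \then\ $M^{\bar U}\in\bfK$.
\end{claim}

\begin{PROOF}{\ref{c1}}
We first deal with one ultrapower. Expand $M=M(\bar A,W)$ by unary
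predicates $A_n$, $H_n=H(A_n)$ and $Z_n$, where $Z_n$ is the range of a
thread of $W$ over $D_n$.
\begin{enumerate}
\item[$(*)_1$] The statement that the complement of $Q$ is, up to
isomorphism, the base $\bigcup_nH(A_n)$, with $H_n=H(A_n)$, is expressible
in $\bbL_{\theta,\theta}$.
\end{enumerate}
[Why? Say that the $H_n$ increase and that their union is the complement of
$Q$. Say that $\in$ is a well founded relation on this union, extensional on
the non-atoms, where the atoms are the elements of the disjoint union of
$P_1$ and $P_2$. Say that atoms have no members and that each element has
$<\kappa$ members. Finally, say that $H_n$ is transitive, that its set of
atoms is $A_n$, and that each of its subsets of cardinality $<\kappa$ is the
set of members of a non-atom from $H_n$. The Mostowski collapse gives the
isomorphism.]
\begin{enumerate}
\item[$(*)_2$] The statement that the remaining relations form a cover, and
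that $Z_n$ is the range of a thread over $D_n$, is expressible in
$\bbL_{\theta,\theta}$.
\end{enumerate}
[Why? Consider the relations $s\in D$, $g\in G_s$ and $v\in V_s$, and the
relations expressing addition, restriction, $\partial$ and parity. In any
base, each depends only on the isomorphism type of the transitive closure
of its arguments, taken with $\in,P_1,P_2$ and with the arguments named.
Here we use that $\bfr$ is closed under transport. These closures have
cardinality $<\kappa$, so there are $<\theta$ such types. Hence each of the
relations is defined in all bases by one formula of $\bbL_{\theta,\theta}$.
The statement is first order in terms of these relations.]

By the \L o\'s theorem, $M^I/U$ belongs to $\bfK$ for every
$\theta$-complete ultrafilter $U$ on $I$, with the chain
$\langle A_n^I/U:n<\omega\rangle$. A set of cardinality $<\theta$ gets no new
members in the ultrapower. So after the collapse, the canonical embedding
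is the inclusion of one base in the other.

By induction, $M_k=M(\bar A^k,W^k)$ with $W^k$ split, where $A^k_n$
increases with both $k$ and $n$. Let $B_k=A^k_k$. Then
$H_{\bar B}=\bigcup_kH_{\bar A^k}$. The sets $D,X_s,V_s,G_s$ of the frame
$\bar B$ are likewise the increasing unions of those of the frames
$\bar A^k$. Hence the union of the covers $W^k$ is a cover $W^*$ of
$\bar B$, and $M^{\bar U}=M(\bar B,W^*)$. A thread of $W^k$ over
$[A^k_k]^{\le\sigma}$ is a thread of $W^*$ over $[B_k]^{\le\sigma}$. So
$W^*$ is split.
\end{PROOF}

The converse is the main point of this section.

\begin{claim}\label{c2}
If $M$ is any model and $M^{\bar U}\in\bfK$, \then\ $M\in\bfK$.
\end{claim}

\begin{PROOF}{\ref{c2}}
Identify $M^{\bar U}$ with $M(\bar A',W')$, where $W'$ is split. We use
primes for the objects attached to $\bar A'$. Let $A_n=A'_n\cap M$ and
$P_\ell=P'_\ell\cap M$. If $|P_\ell|<\theta$ then $P_\ell$ does not grow in
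any $M_k$, contradicting $|P'_\ell|\ge\theta$. So $\bar A$ is a frame.
\begin{enumerate}
\item[$(*)_1$] If $y\in H'\cap M$ then every member of $y$ belongs to $M$.
\end{enumerate}
[Why? In $M$ the element $y$ has $<\kappa$ members. The statement that these
are all its members is in $\bbL_{\theta,\theta}$, so it holds in every
$M_k$.]
\begin{enumerate}
\item[$(*)_2$] If $y\in H'$ is not an atom and every member of $y$ belongs
to $M$, then $y\in M$.
\end{enumerate}
[Why? Choose $k$ with $y\in M_k$. Then $M_k$ satisfies the
$\bbL_{\theta,\theta}$-formula, with parameters from $M$, saying that some
non-atom outside $Q$ has exactly these members. So there is such an element
$y^*$ in $M$. By $(*)_1$ and extensionality, $y^*=y$.]
\begin{enumerate}
\item[$(*)_3$] $H(A'_n)\cap M=H(A_n)$ for every $n$.
\end{enumerate}
[Why? The inclusion $\subseteq$ follows from $(*)_1$. The inclusion
$\supseteq$ follows from $(*)_2$ by $\in$-induction.]

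Hence $H=H'\cap M$ and $D=D'\cap M$. For $s\in D$, the sets $X_s,V_s,G_s$
are the intersections of $X'_s,V'_s,G'_s$ with $M$. Let $W_s=W'_s\cap M$ for
$s\in D$.
\begin{enumerate}
\item[$(*)_4$] $W$ is a cover of $\bar A$, and $M=M(\bar A,W)$.
\end{enumerate}
[Why? Recall that $M$ is a first order elementary submodel of $M^{\bar U}$.
So $W_s\ne\emptyset$ for $s\in D$, and every $w\in Q^M$ lies in $W_s$ for some
$s\in D$. Also $M$ is closed under the action, the restrictions and $b$. For
$w,w'\in W_s$, the unique $g\in G'_s$ with $w'=w+g$ belongs to $M$, hence to
$G_s$.]
\begin{enumerate}
\item[$(*)_5$] $W$ is split.
\end{enumerate}
[Why? Fix $n$. Since $D_n\subseteq D'_n$, there is a thread $w'$ of $W'$ over
$D_n$. For $s\in D_n$ choose any $v_s\in W_s$, and let $g_s\in G'_s$ satisfy
$w'_s=v_s+g_s$. If $s\subseteq t\in D_n$ then
\[
v_s+g_s=w'_s=w'_t\rest s=v_t\rest s+g_t\rest s .
\]
Both $v_s$ and $v_t\rest s$ lie in $W_s$, so $g_t\rest s+g_s\in G_s$. Apply
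\ref{b1}(1) over $D_n$, with $Y'=X'\times X'$ and $Y=X\times X$. We get a
thread $h$ of $G'$ over $D_n$ such that $g_s+h_s\in G_s$ for every
$s\in D_n$. Now $\langle w'_s+h_s:s\in D_n\rangle$ is a thread, and
$w'_s+h_s=v_s+(g_s+h_s)$ belongs to $W_s$.]

By $(*)_4$ and $(*)_5$, $M\in\bfK$.
\end{PROOF}

\begin{theorem}\label{c3}
$\bfK$ is the class of all models of a complete theory
$T_\bfr\subseteq\bbL^1_\theta$.
\end{theorem}

\begin{PROOF}{\ref{c3}}
By \ref{b5}(2) and \ref{b7}, $\bfK$ is not empty.

Let $M,N\in\bfK$. Put $\chi_0=\|M\|+\|N\|$ and $\chi_{k+1}=2^{2^{\chi_k}}$.
Then $\lambda=\sup_k\chi_k$ belongs to $\Lambda$. Let $U_k$ be as in \ref{a9}
for $\chi_k$. By induction $\|M_k\|\le\chi_k$, and in $M_{k+1}$ both $P_1$ and
$P_2$ have cardinality $\ge\chi_k$. The same holds for $N$. By \ref{c1} the
models $M^{\bar U}$ and $N^{\bar U}$ belong to $\bfK$, so by \ref{b9} they are
isomorphic. By \ref{a8}, $M$ and $N$ have the same $\bbL^1_\theta$-theory.
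Call it $T_\bfr$.

Now let $N$ be any model of $T_\bfr$, and let $M\in\bfK$. By \ref{a8} there is
$\bar U$ with $N^{\bar U}\cong M^{\bar U}$. This model belongs to $\bfK$ by
\ref{c1}. So $N\in\bfK$ by \ref{c2}.
\end{PROOF}

However complicated the rule is, it introduces no instability.

\begin{claim}\label{c4}
There is $M\in\bfK$ with the following property. Let $\varepsilon<\theta$ and
$\xi=|\varepsilon|+\kappa$. Among any $(2^\xi)^+$ tuples of length
$\varepsilon$ from $M$, some two are interchanged by an automorphism of $M$.

Hence no formula of $\bbL_{\theta,\theta}$ linearly orders $\theta$ tuples in
any model of the $\bbL_{\theta,\theta}$-theory of $M$.
\end{claim}

\begin{PROOF}{\ref{c4}}
Let $Z$ be a set of $\theta$ generators. Take as the set $A$ of atoms the set
of well founded terms built from $Z$ with two $\sigma$-place function symbols
$F_1,F_2$. Let $P_2$ be the set of terms which begin with $F_2$, let
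$P_1=A\setminus P_2$, and let $A_n=A$ for all $n$. Let $c_\ell$ be the free
colouring with $c''_\ell(\bar a)=F_\ell(\bar a)$. Let $M$ be the model built in
the proof of \ref{b7}, taking every $x^n$ to be the thread given by
$(c_1,c_2)$.

Permutations of $Z$ commute with $F_1,F_2$, so they induce automorphisms of
$M$. Each element of $M$ mentions $<\kappa$ generators, and its image under a
permutation depends only on the images of those generators. If $u\subseteq Z$
has cardinality $\xi$, at most $2^\xi$ elements mention only generators from
$u$.

Given tuples $\bar a_i$ for $i<(2^\xi)^+$, choose $u_i\subseteq Z$ containing
the generators mentioned in $\bar a_i$, with a bijection $h_i:\xi\to u_i$. By
the $\Delta$-system lemma and counting, there are $i<j$ such that
$h_jh_i^{-1}$ is the identity on $u_i\cap u_j$ and carries $\bar a_i$ to
$\bar a_j$. The involution of $Z$ which extends $h_jh_i^{-1}$ and fixes
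everything outside $u_i\cup u_j$ interchanges $\bar a_i$ and $\bar a_j$.

For the last statement, note that $(2^\xi)^+<\theta$. So the existence of
$(2^\xi)^+$ tuples ordered by a given formula is expressed by a sentence of
$\bbL_{\theta,\theta}$, and this sentence fails in $M$.
\end{PROOF}

\section{Categoricity spectra}\label{s3}

\begin{theorem}\label{d1}
For $\lambda\in\Lambda$, the theory $T_\bfr$ is categorical in $\lambda$ \Iff\
$\lambda\in C_\bfr$.
\end{theorem}

\begin{PROOF}{\ref{d1}}
By \ref{c3}, the models of $T_\bfr$ are the members of $\bfK$. By \ref{b5}(2),
\ref{b7} and \ref{b8}, any $\lambda$-balanced frame gives a model of
cardinality $\lambda$ in which $|P_1|=|P_2|=\lambda$.
\smallskip

\noindent
\underline{Case 1}: $\lambda\in C_\bfr$.

Let $M(\bar A,W)$, with $W$ split, have cardinality $\lambda$. By \ref{b8},
$\sup_n|A_n|=\lambda$. By \ref{b7} and \ref{b5}(1), each $A_n$ has an
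$\bfr$-colouring by $P_\ell$. Hence every $\chi<\lambda$ has an
$\bfr$-colouring by $|P_\ell|$. As $\lambda\in C_\bfr$, it follows that
$|P_\ell|=\lambda$ for $\ell=1,2$. By \ref{b9}, all models of cardinality
$\lambda$ are isomorphic.
\smallskip

\noindent
\underline{Case 2}: $\lambda\notin C_\bfr$.

There is $\nu\in[\theta,\lambda)$ such that every $\chi<\lambda$ has an
$\bfr$-colouring by $\nu$. Choose a frame such that $P_1\subseteq A_0$,
$|P_1|=\nu$, $|P_2|=\lambda$, and for every $n$
\[
|A_n|<\lambda\quad\text{and}\quad|P_2\cap A_{n+1}|\ge|A_n|^\sigma .
\]
Each $A_n$ has an $\bfr$-colouring by $P_1$, and a free colouring by
$P_2\cap A_{n+1}$. By \ref{b5}(1) and \ref{b7}, the frame has a split cover.
By \ref{b8}, this gives a model of cardinality $\lambda$ in which $|P_1|=\nu$.
It is not isomorphic to the model built on a balanced frame.
\end{PROOF}

It remains to show that rules express all two cardinal problems.

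\begin{claim}\label{d2}
For every $\varphi$ as in \ref{a1} there is a rule $\bfr$ with
$C_\bfr=C_\varphi$.
\end{claim}

\begin{PROOF}{\ref{d2}}
Choose an infinite $\sigma<\theta$ such that
$\varphi\in\bbL_{\sigma^+,\sigma^+}$. We may assume that the vocabulary has
cardinality $\le\sigma$. Adding $\le\sigma$ Skolem functions with $\sigma$
places, we get a universal sentence $\varphi^+\in\bbL_{\sigma^+,\sigma^+}$
such that the models of $\varphi$ are exactly the reducts of the models of
$\varphi^+$. The class of models of $\varphi^+$ is closed under substructures
and under $\sigma^+$-directed unions.

There are at most $2^\sigma$ terms in the variables $x_i$, $i<\sigma$. So the
atomic types of $\sigma$-tuples can be coded by ordinals below
$\rho=2^{2^\sigma}$. The substructure generated by a tuple
$\bar a\in{}^\sigma\! N$ consists of the values $\mathbf t(\bar a)$ of these
terms, and it is determined over $\bar a$ by the atomic type of $\bar a$.

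Given a pattern $(f,E)$ on $s$, say that $a,a'\in s$ are in the same block if
the constant tuples with values $a$ and $a'$ are $E$-equivalent. Put $(f,E)$
in $\bfr$ \when, for every block $u$ with at least two elements, there is a
model $N\supseteq u$ of $\varphi^+$ such that for all non-constant
$\bar a,\bar b\in{}^\sigma\! u$:
\begin{enumerate}
\item[$(a)$] $f(\bar a)$ is the code of the atomic type of $\bar a$ in $N$;
\item[$(b)$] if $\bar a\,E\,\bar b$ and $\mathbf t(\bar a)\in P^N$, then
$\mathbf t(\bar a)=\mathbf t(\bar b)$.
\end{enumerate}
This class contains the empty pattern and is closed under restriction and
transport. A free extension adds only blocks with one element. So $\bfr$ is a
rule. Below let $\nu\ge\theta$.
\begin{enumerate}
\item[$(*)_1$] If $\varphi$ has a model $N$ with $|P^N|\le\nu$ and
$\|N\|\ge\chi$, then $\chi$ has an $\bfr$-colouring by $2^\nu$.
\end{enumerate}
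[Why? Expand $N$ to a model of $\varphi^+$. It is enough to colour the universe
of $N$. Let $c'(\bar a)$ be the code of the atomic type of $\bar a$. Give all
constant tuples one colour. Let the colour of a non-constant $\bar a$ be the
partial function $\mathbf t\mapsto\mathbf t(\bar a)$, defined on those terms
for which $\mathbf t(\bar a)\in P^N$. There are at most
$\nu^{2^\sigma}\le2^\nu$ colours, and $N$ itself witnesses (a) and (b) for
every $s$.]
\begin{enumerate}
\item[$(*)_2$] If a regular $\chi>\nu$ has an $\bfr$-colouring $c$ by $\nu$,
then $\varphi$ has a model $N$ with $|P^N|\le\nu$ and $\|N\|\ge\chi$.
\end{enumerate}
[Why? There is $u\subseteq\chi$ of cardinality $\chi$ on which all constant
tuples have the same colour. Let $s\in[u]^{\le\sigma}$ have at least two
elements. Then $s$ is a single block, so there is a model $N_s$ of $\varphi^+$,
generated by $s$, which satisfies (a) and (b). If $s\subseteq t$ then, by (a)
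applied to a tuple enumerating $s$, there is a unique embedding of $N_s$ into
$N_t$ fixing $s$. The system is $\sigma^+$-directed, so its direct limit $N$ is
a model of $\varphi^+$, and it includes $u$.

Every element of $N$ is $\mathbf t(\bar a)$ for some term $\mathbf t$ and some
non-constant $\bar a\in{}^\sigma\! u$. Suppose that $\mathbf t(\bar a)\in P^N$
and that $\bar b\in{}^\sigma\! u$ is non-constant with the same colour as
$\bar a$. Then $\mathbf t(\bar a)=\mathbf t(\bar b)$, by (b) for a set $s$
containing both tuples. So an element of $P^N$ is determined by a term and a
colour. Hence $|P^N|\le2^\sigma\cdot\nu=\nu$.]

Let $\lambda\in\Lambda$. Since $\lambda$ is strong limit, $(*)_1$ shows that
$\lambda\notin C_\varphi$ implies $\lambda\notin C_\bfr$. Since the regular
cardinals are cofinal in $\lambda$, $(*)_2$ gives the converse.
\end{PROOF}

\begin{PROOF}[Proof of Theorem \ref{a2}.]{\ref{a2}}
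1) Let $\bfr$ be as in \ref{d2}, and let $T=T_\bfr$. Use \ref{c3}, \ref{d1} and
\ref{c4}.

\noindent
2) Apply part (1) with $\theta'$ in place of $\theta$. We get a theory
$T\subseteq\bbL^1_{\theta'}\subseteq\bbL^1_\theta$ in a finite vocabulary, so we
may take $|T|\le\theta'<\theta$. Every $\lambda\in\Lambda$ is a strong limit
cardinal of cofinality $\aleph_0$ above $\theta'$. For such $\lambda$, the
condition in \ref{a1} does not depend on which compact cardinal we use.
\end{PROOF}

\begin{PROOF}[Proof of Conclusion \ref{a3}.]{\ref{a3}}
By \ref{a2} it is enough to find, in each case, a sentence
$\varphi\in\bbL_{\aleph_1,\aleph_1}$ for which $C_\varphi$ is the given class.
\smallskip

\noindent
\underline{Clause $(a)$}: Let $\varphi$ say that the universe is the union of
unary predicates $P=R_0\subseteq R_1\subseteq\cdots$. Let it also say that, for
a binary relation $R$, distinct elements of $R_{n+1}\setminus R_n$ have distinct
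sets of $R$-predecessors in $R_n$. For infinite $\nu$, the largest model with
$|P|\le\nu$ has cardinality $\beth_\omega(\nu)$. So $\lambda\in C_\varphi$ iff
$\beth_\omega(\nu)<\lambda$ for all $\nu<\lambda$. This holds iff $\lambda$ is a
limit of strong limit cardinals.
\smallskip

\noindent
\underline{Clause $(b)$}: Let $\varphi$ say that $<$ well orders $P$, that $R$ is
an extensional relation, and that $h$ is a function into $P$ with
$x\,R\,y\Rightarrow h(x)<h(y)$. If $P$ has order type $\alpha$, the model embeds
into the set of all sets of rank $<\alpha$, and for $\alpha>0$ this set is itself
a model. So for infinite $\nu$, the supremum of the cardinalities of the models
with $|P|\le\nu$ is $\beth_{\nu^+}$. Hence $\lambda\in C_\varphi$ iff
$\lambda=\beth_\lambda$.
\smallskip

\noindent
\underline{Clause $(c)$}: Let $\varphi$ say that $<$ well orders the universe,
and that $f_n$ is an $n$-place function into $P$ for each $n\ge1$. Let it also
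say that there is no infinite set on whose increasing $n$-tuples $f_n$ is
constant for every $n$. For infinite $\chi\ge\nu$, there is a model of
cardinality $\ge\chi$ with $|P|\le\nu$ iff
$\chi\not\to(\omega)^{<\omega}_\nu$. So $C_\varphi$ is the class in clause (c).
\end{PROOF}

\begin{remark}\label{d4}
Let $\chi_0=\theta$, and suppose that for each $n$ there is a first cardinal
$\chi_{n+1}$ with $\chi_{n+1}\to(\omega)^{<\omega}_{\chi_n}$. Then
$\chi_{n+1}>2^{\chi_n}$, so $\lambda=\sup_n\chi_n$ belongs to $\Lambda$. It is
the first cardinal in $\Lambda$ which satisfies \ref{a3}(c). If in addition no
$\chi$ satisfies $\chi\to(\omega)^{<\omega}_\lambda$, then the theory of
\ref{a3}(c) is categorical in $\lambda$ and in no other member of $\Lambda$.

On the other hand, if the sequence $\langle\chi_n:n<\omega\rangle$ does not
exist, this theory is categorical in no member of $\Lambda$. So even for a
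theory with a stable model, the existence of a categoricity cardinal in
$\Lambda$ can be equivalent to the existence of Erd\H os cardinals above
$\theta$.
\end{remark}

\begin{remark}\label{d5}
For $\bbL_{\theta,\theta}$ a single sentence suffices, even if $\theta$ is the
first compact cardinal, for a much simpler reason. Let $\psi$ say that either
all predicates are empty, or the model is a set $\bigcup_nH(A_n)$ in which the
following are named: the increasing sets $A_n$ and $H(A_n)$, a set
$P_1\subseteq A_0$, and an $\bfr$-colouring of each $A_n$ by $P_1$. By the
computation in \ref{b8}, there is a model of the second kind in
$\lambda\in\Lambda$ iff $\lambda\notin C_\bfr$. So $\psi$ is categorical in
$\lambda\in\Lambda$ iff $\lambda\in C_\bfr$.

Nothing like this is possible in $\bbL^1_\theta$, where each completion with
large models has a model in every $\lambda\in\Lambda$. There the colouring
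cannot be excluded from the models of cardinality $\lambda$, and it has to be
hidden as in \S1.
\end{remark}

\end{document}
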